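\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dif}{\,\mathrm d}

\title[Strichartz estimates on product spaces]
{Strichartz estimates on product spaces:\\ tensorization without dispersive estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the product $U(t)\otimes e^{it\Delta}$ of an arbitrary linear evolution on a measure space $X$ with the free Schr\"odinger group on $\R^n$. For $2<q\le r<\infty$ we show that an $L^r_tL^q$ estimate on $X\times\R^n$ holds if and only if it holds for products of data on $X$ with Gaussians. Consequently, if $U$ satisfies the energy estimate and the $L^{2+4/m}$ Strichartz estimate of $\R^m$, then the product satisfies the non-endpoint Strichartz estimates of $\R^{m+n}$ with $q\le 2+4/m$. This is the whole non-endpoint range when $n\ge2$, and the endpoint holds as well when $n\ge3$. No dispersive estimate is required of $U$. The bound on $q$ is optimal for $m\ge2$, and the free group cannot be replaced by a general evolution with the same dispersive decay. We give applications to cylindrical obstacles and to Fourier restriction.
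\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

We study Strichartz estimates
\begin{equation*}\tag{$\mathcal S$}\label{S}
 \norm{(U(t)\otimes S(t))f}_{L^r(\R;L^q(X\times\R^n))}\le C\norm{f}_{H\otimes L^2(\R^n)},
\end{equation*}
where $H$ is a Hilbert space, $(X,\mu)$ is a $\sigma$-finite measure space, and $U$ is an \emph{evolution}. By this we mean any linear map from $H$ to measurable functions on $\R\times X$, and we write $U(t)h=(Uh)(t,\cdot)$. The second factor $S(t)$ is the Fourier multiplier $e^{-itQ(\eta)}$ on $\R^n$, $n\ge1$, with $Q(\eta)=\pm\eta_1^2\pm\dots\pm\eta_n^2$. The main case is $S(t)=e^{it\Delta}$.

We write $Tf(t)=(U(t)\otimes S(t))f$. This is defined on finite sums $f=\sum h_j\otimes f_j$ with $f_j$ in the Schwartz class, and estimates are extended by density. We denote the norm of $L^r_tL^q$ by $\norm{\cdot}_{r,q}$ and the best constant in \eqref{S} by $\norm T_{r,q}$. For a real number $m>0$, a pair $(r,q)$ is \emph{$m$-admissible} if
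\[
 2\le r\le\infty,\qquad 2\le q<\infty,\qquad \frac2r+\frac mq=\frac m2 .
\]

For the Schr\"odinger group on $\R^m$, the estimate with $r=q=2+\frac4m$ is due to Strichartz \cite{Str}. The mixed norm estimates were obtained by Ginibre and Velo \cite{GV} and, at the endpoint $r=2$, by Keel and Tao. They all follow from a dispersive estimate.

\begin{theorem}[Dispersive evolutions {\cite[theorem 1.2]{KT}}]\label{thmKT}
If the operators $U(t):H\to L^2(X)$ are uniformly bounded and
\begin{equation}\label{disp}
 \norm{U(t)U(s)^*}_{L^1(X)\to L^\infty(X)}\le C\abs{t-s}^{-m/2},
\end{equation}
then $\norm{Uh}_{r,q}\le C\norm h$ for every $m$-admissible pair $(r,q)$.
\end{theorem}

Dispersive estimates multiply under tensor products. Hence \eqref{disp} implies \eqref{S} for all $(m+n)$-admissible pairs, see \cite{Pie}. However, Strichartz estimates can hold when \eqref{disp} is false. Outside a ball in $\R^m$, for instance, the non-endpoint estimates hold in every dimension $m\ge2$ \cite{Iva}, while \eqref{disp} fails for $m\ge4$ \cite{IL}. This raises the \emph{tensorization problem}: do the Strichartz estimates of $\R^m$ on $X$ imply those of $\R^{m+n}$ on $X\times\R^n$?

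Using one factor at a time gives bounds in $L^q_yL^2_x$, as in \cite{TV}, and in $L^q_xL^2_y$. To interpolate them one would need the second bound in $L^2_yL^q_x$, and Minkowski's inequality goes in the wrong direction. The most studied case without dispersion is that of a torus $X$. The critical estimate on $\mathbb T\times\R$ was proved in \cite{TT} and made global in time by Barron, Christ and Pausader \cite{BCP}, who asked about higher dimensions. Their question was recently answered in \cite{W1,W2}, using new lossless subcritical estimates on the periodic factor. These are the results closest to ours, and we claim nothing new for tori.

Here we treat the tensorization problem for arbitrary $U$. For a bounded interval $I\subset\R$, set
\[
 K_{r,q}(I)=\sup_{\norm h\le1}\norm{Uh}_{L^r(I;L^q(X))},
 \qquad
 \beta=\frac n2\Bigl(\frac12-\frac1q\Bigr).
\]
Testing \eqref{S} on the product of $h$ with a Gaussian of width $\abs I^{1/2}$ shows that $K_{r,q}(I)\le C\abs I^\beta$ is necessary. Our main result is that for $q\le r$ there is no other obstruction.

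\begin{theorem}[Testing condition]\label{thmTest}
Let $U$ be any evolution. If $2<q\le r<\infty$, then
\begin{equation}\label{equiv}
 C^{-1}\sup_I\frac{K_{r,q}(I)}{\abs I^\beta}\le\norm T_{r,q}\le C\sup_I\frac{K_{r,q}(I)}{\abs I^\beta}.
\end{equation}
More generally, if $q,r>2$ and $\max(q,r)\le\rho<\infty$, then
\begin{equation}\label{suff}
 \norm T_{r,q}\le C\sup_I\abs I^{\frac1r-\frac1\rho-\beta}K_{\rho,q}(I).
\end{equation}
The constant $C$ depends only on $n$, $q$ and $r$.
\end{theorem}

No group law, unitarity or frequency localization is assumed. By \eqref{suff}, a single $L^\rho_tL^q$ estimate for $U$ with $2<q\le\rho<\infty$ gives \eqref{S} with $\frac1r=\frac1\rho+\beta$, provided $r>2$. This leads to the following answer to the tensorization problem.

\begin{theorem}[Addition of dimensions]\label{thmAdd}
Let $m>0$ and $q_m=2+\frac4m$. Assume that
\begin{equation}\label{hyp}
 \norm{Uh}_{\infty,2}+\norm{Uh}_{q_m,q_m}\le C\norm h\qquad\text{for all }h\in H.
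\end{equation}
Then \eqref{S} holds for every $(m+n)$-admissible pair $(r,q)\neq(2,q_m)$ with $q\le q_m$.
\end{theorem}

For $n\ge3$ these are all the admissible pairs, and for $n=2$ they are all but the endpoint. For $n=1$ they include the pair $r=q=2+\frac4{m+1}$, but not the pairs with $q>q_m$. Those can fail even if the estimate with the same exponent $q$ is assumed on $X$.

\begin{proposition}\label{propRange}
Let $m\ge2$, and let $(\rho,q)$ be $m$-admissible with $q>q_m$. There is an evolution with $\norm{Uh}_{\infty,2}+\norm{Uh}_{\rho,q}\le C\norm h$ such that \eqref{S}, with $n=1$ and $S(t)=e^{it\partial_y^2}$, fails for every $r\in[1,\infty]$.
\end{proposition}

The proof of theorem~\ref{thmTest} uses that wave packets of $S$ travel along straight lines. The decay of $S$ alone would not be enough, so Strichartz estimates do not tensorize in general.

\begin{proposition}\label{propFlat}
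There are an evolution $U$ satisfying \eqref{hyp} with $m=2$ and an evolution $W$ satisfying the assumptions of theorem~\ref{thmKT} with $m=1$, such that $U(t)\otimes W(t)$ does not satisfy the estimate for the $3$-admissible pair $(\frac{10}3,\frac{10}3)$.
\end{proposition}

We give two applications. The first concerns obstacles which are neither bounded nor strictly convex.

\begin{corollary}\label{corCyl}
Let $m\ge2$, and let $\Theta\subset\R^m$ be a smooth compact convex body whose boundary has positive definite second fundamental form. Let $\Delta_D$ be the Dirichlet Laplacian on $\Omega=\R^{m+n}\setminus(\Theta\times\R^n)$. Then
\[
 \norm{e^{it\Delta_D}f}_{L^r(\R;L^q(\Omega))}\le C\norm f_{L^2(\Omega)}
\]
for all the pairs $(r,q)$ of theorem~\ref{thmAdd}.
\end{corollary}

For $m=3$ this also follows from the dispersive estimate of \cite{IL}. For $m\ge4$ that route is closed, already when $\Theta$ is a ball. The wave equation outside a circular cylinder in $\R^3$ is studied in \cite{II}.

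The second application is to Fourier restriction. For a measurable function $\phi:\Sigma\to\R$ on a measurable set $\Sigma\subset\R^d$, let
\[
 E_\phi g(t,x)=\int_\Sigma e^{i(x\cdot\xi+t\phi(\xi))}g(\xi)\dif\xi .
\]
Greenleaf's theorem \cite{Gre} derives the $L^2\to L^{2+2h}$ bound for $E_\phi$ from Fourier decay of order $1/h$. The best exponent can be smaller than the decay predicts, as Ikromov and M\"uller \cite{IM} showed for $d=2$. Such a gain survives the addition of a quadratic form in new variables.

\begin{corollary}\label{corRes}
If $0<h<\infty$ and $E_\phi:L^2(\Sigma)\to L^{2+2h}(\R^{1+d})$ is bounded, then so is
\[
 E_{\phi(\xi)+Q(\eta)}:L^2(\Sigma\times\R^n)\to L^{2+2h_n}(\R^{1+d+n}),\qquad \frac1{h_n}=\frac1h+\frac n2 .
\]
\end{corollary}

The exponent $h_n$ need not be optimal for a given $\phi$. Theorem~\ref{thmTest} loses nothing, however, and it can be applied repeatedly with different variables in the role of time. Here is a sharp example.

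\begin{proposition}\label{propEx}
Let $k\ge3$ be an integer, and set
\[
 \Psi(\xi,\eta)=(\xi_2-\xi_1^2)^k+Q(\eta),\qquad \frac1h=\frac3{2k}+\frac n2 .
\]
Then $E_\Psi:L^2(\R^{2+n})\to L^{2+2h}(\R^{3+n})$ is bounded. No smaller exponent is possible, even for data supported near the origin.
\end{proposition}

The Fourier decay of this hypersurface in the normal direction at the origin is only of order $\frac1k+\frac n2$.

Two questions are not settled here. We do not know whether theorem~\ref{thmAdd} holds for the pair $(2,q_m)$, which is admissible only when $n=2$. Also, the evolutions in propositions~\ref{propRange} and \ref{propFlat} are not groups, and proposition~\ref{propRange} does not exclude a larger range in corollary~\ref{corCyl} when $n=1$.

\section{The testing condition: proof of theorem~\ref{thmTest}}\label{secTest}

A finite sum $\sum h_j\otimes f_j$ involves only a finite-dimensional subspace of $H$. Our constants will not depend on its dimension. In this section and the next we may therefore assume that $H$ has a finite orthonormal basis $(e_j)$. We may also assume that $K_{\rho,q}(I)<\infty$ for every bounded interval $I$ when proving \eqref{suff}.

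A \emph{test function} is a finite sum of products $a(t,x)b(y)$. Here $b$ is a Schwartz function, and $a$ is bounded, measurable and supported in the product of a bounded interval with a set of finite measure. Test functions are dense in $L^p_tL^{q'}$ for $p<\infty$. If $F$ is a test function and $I$ is an interval, so is $F_I=\mathbf 1_I(t)F$. The adjoint of $T$ is given on test functions by the absolutely convergent integral
\begin{equation}\label{adj}
 T^*F=\int_\R\sum_j e_j\otimes S(-t)\Bigl(\int_X F(t,x,\cdot)\,\overline{Ue_j(t,x)}\dif\mu(x)\Bigr)\dif t\in H\otimes L^2(\R^n).
\end{equation}

We shall expand $T^*F$ in Gaussian wave packets in the variable $y$ only. The coefficients are controlled by a Hausdorff--Young inequality for the windowed Fourier transform. The argument goes back to Lieb \cite{Lie}.

\begin{lemma}\label{lemHY}
Let $2\le q<\infty$, let $\Phi\in L^{q'}(X\times\R^n)$, and let $\varphi$ be a Schwartz function. Set
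\[
 M(w,\eta)=\Bigl\lVert\int_{\R^n}\Phi(\cdot,y)\,\overline{\varphi(y-w)}\,e^{-i\eta\cdot y}\dif y\Bigr\rVert_{L^{q'}(X)} .
\]
Then $\norm M_{L^{q'}_wL^q_\eta}\le(2\pi)^{n/q}\norm\varphi_{L^{q'}}\norm\Phi_{L^{q'}}$.
\end{lemma}

\begin{proof}
Since $q\ge q'$, Minkowski's inequality lets us take the $L^q_\eta$ norm before the $L^{q'}(X)$ norm. The Hausdorff--Young inequality then gives
\[
 \norm{M(w,\cdot)}_{L^q}^{q'}\le(2\pi)^{nq'/q}\int_X\int_{\R^n}\abs{\Phi(x,y)}^{q'}\abs{\varphi(y-w)}^{q'}\dif y\dif\mu(x).
\]
Now integrate in $w$.
\end{proof}

The next lemma takes the place of the dispersive estimate. It rests on the fact that a line is determined by its positions at two different times. Its assumption $p\le q'$ is the origin of the condition $q\le\rho$.

\begin{lemma}\label{lemKin}
Let $2<q<\infty$ and $1\le p\le q'$. Let $I_1,I_2$ be intervals at distance $\delta>0$, and let $M_i\ge0$ be measurable on $I_i\times\R^n\times\R^n$. For $z=(b,\eta)\in\R^{2n}$ set
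\[
 N_i(z)=\Bigl(\int_{I_i}M_i\bigl(t,b+t\nabla Q(\eta),\eta\bigr)^p\dif t\Bigr)^{1/p}.
\]
Then
\[
 \int_{\R^{2n}}N_1N_2\dif z\le(2\delta)^{-n(1-\frac2q)}\prod_{i=1}^2\norm{M_i}_{L^p_tL^{q'}_wL^q_\eta}.
\]
\end{lemma}

\begin{proof}
We may assume that both norms on the right equal $1$. Dropping the index $i$, put
\[
 \alpha(t,w)=\norm{M(t,w,\cdot)}_{L^q},\qquad\lambda(t)=\norm{\alpha(t,\cdot)}_{L^{q'}},\qquad
 \kappa=\frac M\alpha,\qquad\omega=\lambda^p\Bigl(\frac\alpha\lambda\Bigr)^{q'},
\]
where a quotient is zero if its denominator is. Then $\lambda^p\dif t$ and $\omega\dif w\dif t$ are probability measures, and $\int\kappa^q\dif\eta\le1$.

In the following time integrals we evaluate at $w=b+t\nabla Q(\eta)$. For fixed $t$, the map $(b,\eta)\mapsto(w,\eta)$ preserves Lebesgue measure. Define
\[
 P(z)=\int_I\omega\dif t,\qquad R(z)=\int_I\omega\kappa^q\dif t,
\]
so that $\int R\dif z\le1$. We apply Jensen's inequality for $\lambda^p\dif t$, using $p\le q'$, and then H\"older's inequality for $\omega\dif t$, using $q'<q$. For almost every $z$ this gives
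\[
 N=\Bigl(\int_I\Bigl(\frac{\alpha\kappa}\lambda\Bigr)^p\lambda^p\dif t\Bigr)^{1/p}
 \le\Bigl(\int_I\omega\kappa^{q'}\dif t\Bigr)^{1/q'}\le P^{1-\frac2q}R^{\frac1q}.
\]
By H\"older's inequality in $z$,
\[
 \int N_1N_2\le\Bigl(\int P_1P_2\Bigr)^{1-\frac2q}\Bigl(\int R_1\Bigr)^{\frac1q}\Bigl(\int R_2\Bigr)^{\frac1q}\le\Bigl(\int P_1P_2\Bigr)^{1-\frac2q}.
\]
The linear map $(b,\eta)\mapsto(b+t\nabla Q(\eta),b+s\nabla Q(\eta))$ has determinant of modulus $(2\abs{t-s})^n$. Therefore
\[
 \int P_1P_2\dif z=\int_{I_1}\int_{I_2}\frac{\lambda_1(t)^p\lambda_2(s)^p}{(2\abs{t-s})^n}\dif s\dif t\le(2\delta)^{-n}.\qedhere
\]
\end{proof}

Together, the two lemmas give a bilinear estimate for separated times.

\begin{lemma}\label{lemSep}
Let $2<q\le\rho<\infty$. Let $I,J$ be subintervals of an interval of length $D$, at distance at least $D/3$ from each other. Then for all test functions $F,G$,
\[
 \abs{\ip{T^*F_I}{T^*G_J}}\le C D^{-2\beta}K_{\rho,q}(I)K_{\rho,q}(J)\norm{F_I}_{\rho',q'}\norm{G_J}_{\rho',q'},
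\]
where $C$ depends only on $n$ and $q$.
\end{lemma}

\begin{proof}
Since $S$ is a unitary group and $U$ is arbitrary, we may translate time so that $I,J\subset[0,D]$. Let $\varphi(y)=(\pi D)^{-n/4}e^{-\abs y^2/(2D)}$ and $\varphi_t=S(t)\varphi$. Then $\abs{\varphi_t}$ is given by the same formula as $\varphi$, with $D+4t^2/D$ in place of $D$. Hence
\begin{equation}\label{gauss}
 \norm{\varphi_t}_{L^{q'}}\le CD^\beta,\qquad\norm{\varphi_t}_{L^q}\ge C^{-1}D^{-\beta}\qquad(0\le t\le D).
\end{equation}
For $z=(b,\eta)$ let $\varphi^z(y)=e^{i\eta\cdot y}\varphi(y-b)$. Galilean invariance gives
\begin{equation}\label{galilei}
 S(t)\varphi^z(y)=e^{i\eta\cdot y-itQ(\eta)}\varphi_t\bigl(y-b-t\nabla Q(\eta)\bigr).
\end{equation}
Define $A_1(z)\in H$ by $\ip{A_1(z)}h=\ip{T^*F_I}{h\otimes\varphi^z}$ for $h\in H$, and define $A_2(z)$ from $G_J$ in the same way. By Plancherel's theorem in $\eta$ and $\norm\varphi_{L^2}=1$,
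\begin{equation}\label{frame}
 \ip{T^*F_I}{T^*G_J}=(2\pi)^{-n}\int_{\R^{2n}}\ip{A_1(z)}{A_2(z)}\dif z .
\end{equation}

Let $M_1(t,\cdot,\cdot)$ be the function of lemma~\ref{lemHY} for $\Phi=F(t)$ and the window $\varphi_t$. We have
\[
 \ip{A_1(z)}h=\int_I\int_X\Bigl(\int_{\R^n}F(t,x,y)\,\overline{S(t)\varphi^z(y)}\dif y\Bigr)\overline{Uh(t,x)}\dif\mu(x)\dif t .
\]
By \eqref{galilei}, the $L^{q'}(X)$ norm of the inner integral is $M_1(t,b+t\nabla Q(\eta),\eta)$. H\"older's inequality therefore yields
\[
 \norm{A_1(z)}\le K_{\rho,q}(I)N_1(z),
\]
with $N_1$ as in lemma~\ref{lemKin} for $p=\rho'\le q'$. Moreover, by lemma~\ref{lemHY} and \eqref{gauss},
\[
 \norm{M_1}_{L^{\rho'}(I;L^{q'}_wL^q_\eta)}\le CD^\beta\norm{F_I}_{\rho',q'} .
\]
The same bounds hold for $G$ and $J$. We insert them into \eqref{frame} and apply lemma~\ref{lemKin}. Since $n(1-\frac2q)=4\beta$, the total power of $D$ is $2\beta-4\beta=-2\beta$.
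\end{proof}

\begin{proof}[Proof of theorem~\ref{thmTest}]
For the lower bound in \eqref{equiv}, let $I=[t_0,t_0+D]$ and take $f=h\otimes S(-t_0)\varphi$ with $\varphi$ as above. By \eqref{gauss},
\[
 \norm{Tf}_{r,q}\ge C^{-1}D^{-\beta}\norm{Uh}_{L^r(I;L^q(X))}.
\]
The upper bound in \eqref{equiv} is the case $\rho=r$ of \eqref{suff}, which we now prove. Let $A<\infty$ be the supremum in \eqref{suff}, and abbreviate $\norm F=\norm F_{r',q'}$. By duality it suffices to show that $\norm{T^*F}\le CA\norm F$ for test functions $F$.

Since $\rho\ge r$, we have $\norm{F_I}_{\rho',q'}\le\abs I^{\frac1r-\frac1\rho}\norm{F_I}$. For $I,J,D$ as in lemma~\ref{lemSep} it follows that
\begin{equation}\label{sep}
 \abs{\ip{T^*F_I}{T^*G_J}}\le CA^2\Bigl(\frac{\abs I\abs J}{D^2}\Bigr)^\beta\norm{F_I}\norm{G_J}.
\end{equation}

We first remove the separation. Suppose that $F$ is supported in $\{t\le t_0\}$ and $G$ in $\{t\ge t_0\}$. For $j,k\in\Z$ let
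\[
 I_j=[t_0-2^{j+1},t_0-2^j),\qquad J_k=(t_0+2^k,t_0+2^{k+1}].
\]
Then \eqref{sep} applies to $I_j$ and $J_k$ with $D=2^{j+1}+2^{k+1}$, and gives
\begin{equation}\label{adjacent}
 \abs{\ip{T^*F}{T^*G}}\le CA^2\sum_{j,k}2^{-\beta\abs{j-k}}\norm{F_{I_j}}\norm{G_{J_k}}\le CA^2\norm F\norm G .
\end{equation}
The last step uses $\beta>0$, Young's inequality on $\ell^2(\Z)$, and $\ell^{r'}\subset\ell^2$.

We finish with the bisection argument of Christ and Kiselev \cite{CK}. Let $\norm F=1$, so that $\dif\nu=\norm{F(t)}_{L^{q'}}^{r'}\dif t$ is a probability measure without atoms. Starting from $\R$, bisect repeatedly with respect to $\nu$. At step $k$ this gives a partition $\mathcal I_k$ of $\R$ into $2^k$ intervals $I$ with $\norm{F_I}=2^{-k/r'}$. Expanding the square at each step and applying \eqref{adjacent} to the two halves of each interval, we get
\[
 \norm{T^*F}^2\le\sum_{I\in\mathcal I_N}\norm{T^*F_I}^2+CA^2\sum_{k=1}^N2^{k(1-\frac2{r'})}.
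\]
The last sum is bounded independently of $N$ because $r'<2$.

Let $g(t)$ be the norm of the integrand in \eqref{adj}. The measure $g\dif t$ is finite, and it is absolutely continuous with respect to $\nu$ because $g(t)=0$ whenever $F(t)=0$. Hence
\[
 \sum_{I\in\mathcal I_N}\norm{T^*F_I}^2\le\Bigl(\int_\R g\Bigr)\max_{I\in\mathcal I_N}\int_Ig\longrightarrow0\qquad\text{as }N\to\infty .
\]
Thus $\norm{T^*F}\le CA$.
\end{proof}

\section{Addition of dimensions: proof of theorem~\ref{thmAdd}}

For $r>2$ the theorem is a consequence of \eqref{suff}. At the endpoint we follow Keel and Tao \cite[section 6]{KT}, with lemma~\ref{lemSep} in place of the dispersive estimate. We need the following case of bilinear real interpolation.

\begin{lemma}[{\cite[section 3.13, exercise 5(b)]{BL}, \cite[lemma 6.1]{KT}}]\label{lemInt}
Let $(Y_0,Y_1)$ and $(Z_0,Z_1)$ be compatible couples of Banach spaces. Suppose that a bilinear map is bounded from $Y_0\times Y_0$ to $Z_0$, and from $Y_0\times Y_1$ and $Y_1\times Y_0$ to $Z_1$. Then it is bounded from $(Y_0,Y_1)_{\frac13,2}\times(Y_0,Y_1)_{\frac13,2}$ to $(Z_0,Z_1)_{\frac23,1}$.
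\end{lemma}

\begin{proof}[Proof of theorem~\ref{thmAdd}]
The pair $(\infty,2)$ follows from \eqref{hyp} and the unitarity of $S(t)$. Let $2<q\le q_m$, and choose $\rho$ so that $(\rho,q)$ is $m$-admissible. Then $q\le q_m\le\rho<\infty$. By \eqref{hyp} and H\"older's inequality, $K_{\rho,q}(I)\le C$ for all $I$. The pair $(r,q)$ is $(m+n)$-admissible, so $\frac1r=\frac1\rho+\beta$. If $r>2$, then \eqref{suff} gives \eqref{S}.

It remains to treat $r=2$ and $q<q_m$. Set
\[
 \theta(a,b)=1-\frac{m+n}2\Bigl(1-\frac1a-\frac1b\Bigr),
\]
so that $\theta(q,q)=0$. Write $I\sim J$ if $I,J$ are dyadic intervals of equal length which are not adjacent but have adjacent parents. The squares $I\times J$ with $I\sim J$ partition $\R^2$ up to a null set. Thus $\ip{T^*F}{T^*G}=\sum_{j\in\Z}B_j(F,G)$, where
\[
 B_j(F,G)=\sum_{I\sim J,\ \abs I=2^j}\ip{T^*F_I}{T^*G_J}.
\]
We claim that for $(a,b)$ in a neighbourhood of $(q,q)$,
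\begin{equation}\label{Bj}
 \abs{B_j(F,G)}\le C2^{j\theta(a,b)}\norm F_{2,a'}\norm G_{2,b'} .
\end{equation}
Each $I$ is related to at most three intervals $J$. By the Cauchy--Schwarz inequality it is therefore enough to prove \eqref{Bj} for a single pair $I\sim J$.

If $2\le a<q$, the estimates already proved and H\"older's inequality in time give
\[
 \norm{T^*F_I}\le C\abs I^{\frac12-\frac{m+n}2(\frac12-\frac1a)}\norm{F_I}_{2,a'} .
\]
This proves \eqref{Bj} for $a,b\in[2,q)$. For $a=b=q_m$ we apply lemma~\ref{lemSep} with both exponents equal to $q_m$, and then H\"older's inequality in time. The resulting exponent of $2^j$ is
\[
 -\frac n2\Bigl(1-\frac2{q_m}\Bigr)+1-\frac2{q_m}=\theta(q_m,q_m),
\]
because $\frac2{q_m}=\frac m2(1-\frac2{q_m})$. Since $q<q_m$, the convex hull of $(\frac1q,\frac12]^2$ and $(\frac1{q_m},\frac1{q_m})$ contains a neighbourhood of $(\frac1q,\frac1q)$. The claim follows by complex interpolation.

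Choose $a_0<q<a_1$ close to $q$ with $\frac1q=\frac2{3a_0}+\frac1{3a_1}$. Let $Y_i=L^2_tL^{a_i'}$, and let $Z_i$ be the space of sequences with norm $\sup_j2^{-j\theta(a_0,a_i)}\abs{c_j}$. The numbers $\theta(a_0,a_0)$ and $\theta(a_0,a_1)$ are distinct, and
\[
 \tfrac13\theta(a_0,a_0)+\tfrac23\theta(a_0,a_1)=\theta(q,q)=0 .
\]
Hence $(Z_0,Z_1)_{\frac23,1}=\ell^1$, while $(Y_0,Y_1)_{\frac13,2}=L^2_tL^{q',2}\supset L^2_tL^{q'}$, see \cite[chapter 5]{BL}. Applying lemma~\ref{lemInt} to $(F,G)\mapsto(B_j(F,\overline G))_j$, we obtain
\[
 \norm{T^*F}^2\le\sum_j\abs{B_j(F,F)}\le C\norm F_{2,q'}^2 .\qedhere
\]
\end{proof}

\section{Optimality of the assumptions}

We now prove propositions~\ref{propRange} and \ref{propFlat}. In both cases it suffices to construct a sequence of evolutions which satisfy the assumptions uniformly, and for which the constants of the products tend to infinity. Indeed, one can then take the direct sum over the disjoint union of the measure spaces. This preserves \eqref{disp}, and by Minkowski's inequality it preserves every $L^\rho_tL^q$ estimate with $\rho,q\ge2$.

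Both examples pair an evolution with its complex conjugate and use data concentrated on the diagonal. This device is familiar from counterexamples to multiplicativity for quantum channels \cite{HW}.

\begin{proof}[Proof of proposition~\ref{propRange}]
The assumptions give $2\le\rho<q$ and $\frac1\rho+\frac1q\ge\frac12$. Hence
\[
 \vartheta=\frac2\rho-\frac2q\in(0,1),\qquad s=(1-\vartheta)q\in[2,4].
\]
Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For an integer $L\ge1$, let $V(t)$ be the Fourier multiplier $\chi(\xi/L)e^{it\xi^2}$ on $H=L^2(\R)$. Put $C_j=[j,j+1)$.

For $\abs{t-t'}\le1/L$, the convolution kernel of $V(t)V(t')^*$ is bounded by
\[
 C\abs{t-t'}^{-1/2}(1+\abs x)^{-2}.
\]
For $\abs x\le8$ this is the dispersive estimate. For $\abs x\ge8$ the derivative of the phase has modulus at least $\abs x/2$, and we integrate by parts twice. The $TT^*$ argument and Young's inequality on $\R\times\Z$ now give
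\[
 \sum_j\int_I\norm{V(t)h}_{L^\infty(C_j)}^2\dif t\le CL^{-1/2}\norm h^2\qquad\text{if }\abs I=1/L.
\]
Summing over $L$ intervals, the same quantity for $I=[0,1]$ is at most $CL^{1/2}\norm h^2$. We also have $\norm{Vh}_{L^s([0,1]\times\R)}\le C\norm h$, by the $L^2$ and $L^6$ estimates. Since $\frac1q=\frac{1-\vartheta}s$ and $\frac1\rho=\frac\vartheta2+\frac{1-\vartheta}s$, H\"older's inequality yields
\begin{equation}\label{cells}
 \Bigl(\sum_j\int_0^1\norm{V(t)h}_{L^q(C_j)}^\rho\dif t\Bigr)^{1/\rho}\le CL^{\vartheta/4}\norm h .
\end{equation}

Let $j(t)\in\{0,\dots,L-1\}$ be the residue of $\lfloor NLt\rfloor$ modulo $L$. For fixed $L$, the functions $t\mapsto\norm{V(t)h}_{L^q(C_j)}$ with $\norm h\le1$ are uniformly bounded and uniformly Lipschitz. Hence, as $N\to\infty$,
\[
 \int_0^1\norm{V(t)h}^\rho_{L^q(C_{j(t)})}\dif t\longrightarrow\frac1L\sum_{j=0}^{L-1}\int_0^1\norm{V(t)h}^\rho_{L^q(C_j)}\dif t
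\]
uniformly for $\norm h\le1$. By \eqref{cells}, we can fix $N$ so that the left side is at most $(CL^{\frac\vartheta4-\frac1\rho}\norm h)^\rho$ for all $h$.

Define $\gamma>0$ by $\gamma^{\frac12-\frac1q}=L^{\frac1\rho-\frac\vartheta4}$, and equip $X=\R$ with the measure $\gamma^{-1}\dif x$. Set
\[
 U(t)h=\gamma^{1/2}\,\mathbf 1_{[0,1]}(t)\,\mathbf 1_{C_{j(t)}}V(t)h .
\]
Then $\norm{Uh}_{\infty,2}+\norm{Uh}_{\rho,q}\le C\norm h$ uniformly in $L$.

To test the product, fix a smooth $\psi\ge0$ supported in $[-\frac1{10},\frac1{10}]$ with $\int\psi=1$. Let
\[
 v(t,x,y)=\iint\exp\Bigl(i\alpha\frac{x+y}L+i\alpha'L(x-y)+4it\alpha\alpha'\Bigr)\psi(\alpha)\psi(\alpha')\dif\alpha\dif\alpha' ,
\]
and let $f=v(0)$. The norm $\norm f_{L^2(\R^2)}$ does not depend on $L$. The frequencies $\xi=\alpha/L+L\alpha'$ and $\eta=\alpha/L-L\alpha'$ satisfy $\abs\xi\le L$ and $\xi^2-\eta^2=4\alpha\alpha'$. Thus $v(t)=(V(t)\otimes S(t))f$.

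If $0\le t\le1$, $0\le x\le L$ and $\abs{x-y}\le1/L$, then the phase has modulus less than $1$, so $\abs v\ge\frac12$. Consequently, for every $t\in[0,1]$,
\[
 \norm{Tf(t)}_{L^q(X\times\R)}\ge\tfrac12\gamma^{\frac12-\frac1q}L^{-\frac1q}=\tfrac12L^{\vartheta/4}.
\]
This tends to infinity with $L$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propFlat}]
Let $p$ be an odd prime, and equip $X=\Z/p\Z$ with counting measure. Consider the unitary operators
\[
 V_kh(x)=p^{-1/2}\sum_{\xi\in X}e^{2\pi i(x\xi+k\xi^2)/p}h(\xi),\qquad k=0,\dots,p-1 .
\]
For $0\le t<p$, let $U(t)=V_{\lfloor t\rfloor}$ and let $W(t)$ be the operator with the complex conjugate matrix. For all other $t$, let $U(t)=W(t)=0$.

An unordered pair $\{\xi_1,\xi_2\}$ is determined by $\xi_1+\xi_2$ and $\xi_1^2+\xi_2^2$. Orthogonality therefore gives the known estimate $\sum_k\norm{V_kh}_{\ell^4}^4\le2\norm h_{\ell^2}^4$, see \cite{MT}. So $U$ satisfies \eqref{hyp} with $m=2$.

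For $k\ne l$, the entries of $V_kV_l^*$ are normalized Gauss sums of modulus $p^{-1/2}$. For $k=l$ this operator is the identity. So $W$ satisfies \eqref{disp} with $m=1$ and $C=1$.

The unit vector $f(x,y)=p^{-1/2}\mathbf 1_{\{x=y\}}$ is fixed by $U(t)\otimes W(t)$ for $0\le t<p$. Hence
\[
 \int_\R\norm{(U(t)\otimes W(t))f}_{\ell^{10/3}}^{10/3}\dif t=p^2\cdot p^{-5/3}=p^{1/3},
\]
which is unbounded as $p\to\infty$.
\end{proof}

\section{Cylindrical obstacles and degenerate hypersurfaces}

\begin{proof}[Proof of corollaries~\ref{corCyl} and \ref{corRes}]
For corollary~\ref{corCyl}, let $U(t)$ be the Dirichlet Schr\"odinger group on $X=\R^m\setminus\Theta$. Ivanovici \cite{Iva} proved that $\norm{Uh}_{r,q}\le C\norm h_{L^2(X)}$, globally in time, for all $m$-admissible pairs with $r>2$. In particular \eqref{hyp} holds. Since $\Omega=X\times\R^n$, we have $e^{it\Delta_D}=U(t)\otimes e^{it\Delta}$, and theorem~\ref{thmAdd} applies.

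For corollary~\ref{corRes}, take $U=E_\phi$ and $m=2/h$. Then \eqref{hyp} follows from Plancherel's theorem and the assumption. Up to a Fourier transform of the data in $\eta$, the operator $E_{\phi+Q}$ is the product $T$ associated with the form $-Q$. We apply theorem~\ref{thmAdd} with $r=q=2+\frac4{m+n}=2+2h_n$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propEx}]
We start from the one-dimensional estimate
\begin{equation}\label{smooth}
 \Bigl\lVert\int_\R e^{its^k}u(s)\dif s\Bigr\rVert_{L^{2k}_t(\R)}\le C\norm u_{L^2(\R)} .
\end{equation}
To prove it, substitute $\lambda=s^k$ on each half-line, as in \cite{KPV}. Plancherel's theorem then bounds the $\dot H^{\frac12-\frac1{2k}}_t$ norm of the integral by $C\norm u_{L^2}$, and Sobolev's inequality gives \eqref{smooth}.

Let $\phi(\xi)=(\xi_2-\xi_1^2)^k$. The substitution $s=\xi_2-\xi_1^2$ preserves measure, and
\[
 E_\phi g(t,x)=\iint e^{i(x_2s+ts^k)}\,e^{i(x_1\xi_1+x_2\xi_1^2)}\,g(\xi_1,s+\xi_1^2)\dif\xi_1\dif s .
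\]
Fix a bounded interval $I$ and regard $x_2$ as the time. Then $E_\phi$, restricted to $t\in I$, is the product of the free evolution in $x_1$ with the evolution
\[
 (U_1u)(x_2,t)=\int_\R e^{i(x_2s+ts^k)}u(s)\dif s
\]
on $X=I$. Since $2k\ge6$, \eqref{smooth} and H\"older's inequality give, for every bounded interval $J$,
\[
 \norm{U_1u}_{L^6(J\times I)}\le C\abs J^{\frac16}\abs I^{\frac16-\frac1{2k}}\norm u_{L^2}.
\]
For one free variable and $q=6$ we have $\beta=\frac16$. Thus theorem~\ref{thmTest} yields
\[
 \norm{E_\phi g}_{L^6(I\times\R^2)}\le C\abs I^{\frac16-\frac1{2k}}\norm g_{L^2}.
\]
By Plancherel's theorem, $\norm{E_\phi g}_{L^2(I\times\R^2)}\le C\abs I^{1/2}\norm g_{L^2}$. Hence, for $2\le q\le6$,
\[
 \norm{E_\phi g}_{L^q(I\times\R^2)}\le C\abs I^{\frac1q-\frac3{2k}(\frac12-\frac1q)}\norm g_{L^2}.
\]
Take $q=2+2h$, which is less than $6$. Then $\frac1q=\frac1h(\frac12-\frac1q)$, so the exponent of $\abs I$ equals $\frac n2(\frac12-\frac1q)$. A second application of theorem~\ref{thmTest}, now with time $t$ and $U=E_\phi$, proves the bound for $E_\Psi$.

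For optimality we use Knapp's example. Let $g$ be the indicator function of the box
\[
 \abs{\xi_1}\le\delta^{\frac1{2k}},\qquad\abs{\xi_2}\le\delta^{\frac1k},\qquad\abs\eta\le\delta^{\frac12}.
\]
Its measure is comparable to $\delta^{1/h}$, and $\abs\Psi\le C\delta$ on it. Therefore $\abs{E_\Psi g}\ge c\delta^{1/h}$ on a set of measure $c\delta^{-1-1/h}$. An $L^2\to L^q$ bound forces $\delta^{\frac1{2h}-\frac1q(1+\frac1h)}\le C$ as $\delta\to0$, that is, $q\ge2+2h$.
\end{proof}

\end{document}
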